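\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{redrule}{Rule}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\PP}{\textsf{P}}
\newcommand{\NP}{\textsf{NP}}

\title{A Dichotomy for Approximating $H$-Free Edge Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed graph $H$, the $H$-free edge deletion problem asks for a smallest set of edges whose removal leaves no induced copy of $H$. We determine all graphs $H$ for which it can be approximated within a constant ratio in polynomial time. Assuming the small-set expansion hypothesis and $\PP\ne\NP$, they are the complete graphs, the graphs with at most one edge, and exactly three others: $P_3$, $P_3+K_1$, and the diamond. Taking complements gives the dichotomy for edge completion. The algorithm for the diamond is new, and it also gives a constant ratio for diamond-free editing.
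\end{abstract}

\section{Introduction}

A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. The $H$-free edge deletion, completion, and editing problems ask us to make a graph $H$-free with the fewest edge deletions, edge additions, or both. In their paper on diamond-free editing, Cao, Rai, Sandeep, and Ye~\cite{CRSY} list four questions on such a problem: whether it is \NP-hard, how fast it can be solved for a small budget, whether it has a polynomial kernel, and whether it has a constant-ratio approximation algorithm.

The first two have been answered for every $H$~\cite{ASS,Cai}. The third has been studied extensively~\cite{CaiCai,MS,BEW}, and for deletion and completion it is now settled on all four-vertex graphs~\cite{Yuan,YSX}. Much less is known about the fourth. The obvious algorithm repeatedly finds a copy of $H$ and deletes its edges. This works when $H$ is complete, but otherwise the deletions create new copies that cannot be charged to an optimal solution. For $P_3$, the problem is cluster deletion, which has a $2$-approximation~\cite{VGW}; this ratio is optimal under the unique games conjecture~\cite{CaoXu}.

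The work closest to ours is by Bliznets, Cygan, Komosa, and Pilipczuk~\cite{BCKP}. They proved strong lower bounds for the nontrivial cases in which $H$ or its complement is $3$-connected, a cycle on at least four vertices, or a path on at least five. This leaves infinitely many graphs, including the claw, the paw, the diamond, and $P_4$. We settle all of them. Call a graph \emph{easy} if it is complete, has at most one edge, or is one of $P_3$, $P_3+K_1$, and the diamond.

\begin{theorem}\label{thm:main}
If $H$ is easy, then $H$-free edge deletion has a polynomial-time constant-ratio approximation algorithm. Assuming the small-set expansion hypothesis and $\PP\ne\NP$, it has none for any other $H$.
\end{theorem}

Completion to $H$-free graphs is deletion to $\overline H$-free graphs in the complement. Hence, under the same assumptions, $H$-free edge completion has a constant ratio exactly when $H$ is edgeless, has at most one non-edge, or is one of $K_2+K_1$, $K_2+2K_1$, and the paw. Table~\ref{tab} compares the outcome with what is known about kernels.

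\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\toprule
& \multicolumn{2}{c}{deletion} & \multicolumn{2}{c}{completion}\\
$H$ & polynomial kernel & constant ratio & polynomial kernel & constant ratio\\
\midrule
$K_4$ & yes & yes & trivial & trivial\\
diamond & yes \cite{SS,CRSY} & \textbf{yes} & trivial & trivial\\
paw & yes \cite{ELS,YKC} & \textbf{no} & yes \cite{YKC} & \textbf{yes}\\
$P_4$ & yes \cite{GHPP} & \textbf{no} & yes \cite{GHPP} & \textbf{no}\\
claw & yes \cite{YSX} & \textbf{no} & no \cite{Yuan} & \textbf{no}\\
$C_4$ & no \cite{CaiCai} & no \cite{BCKP} & no \cite{CaiCai} & no \cite{BCKP}\\
\bottomrule
\end{tabular}
\caption{The connected four-vertex graphs. Bold entries follow from Theorem~\ref{thm:main}. All negative entries are conditional.}
\label{tab}
\end{table}

Our lower bound is an induction on $H$. Its plan comes from Aravind, Sandeep, and Sivadasan~\cite{ASS} and Marx and Sandeep~\cite{MS}, who remove vertices of extreme degree until a base graph is reached. We refine their reduction so that it removes fewer vertices. We also add a reduction that merges false twins and allows vertex weights. Five infinite families of complete multipartite graphs or their complements then remain, together with one class of graphs built from triangles and a short list of small graphs. Six constructions cover those not treated in~\cite{BCKP}.

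Among the easy graphs, only the diamond needs a new algorithm.

\begin{theorem}\label{thm:diamond}
Diamond-free edge deletion and diamond-free editing have deterministic polynomial-time constant-ratio approximation algorithms.
\end{theorem}

As in~\cite{CRSY}, we view a diamond-free graph as a family of maximal cliques that pairwise share at most one vertex. The first phase of the algorithm recovers the cliques of an optimal solution up to $O(\opt)$ edges. Once these are fixed, what remains is a hitting set problem, in which nothing propagates.

We have not tried to optimize the ratio, which is large. The small-set expansion hypothesis enters only in Lemmas~\ref{lem:uncut} and~\ref{lem:sse}, and the former needs only the unique games conjecture. It would be interesting to remove the hypothesis, starting with the paw. We do not classify the editing problems, and the existence of a polynomial kernel for claw-free editing, conjectured in~\cite{CRSY}, remains open.

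\medskip
\noindent\emph{Outline of the Paper.} Section~\ref{sec:red} gives the two general reductions. Section~\ref{sec:lower} treats the base graphs and carries out the induction. Section~\ref{sec:alg} presents the algorithm for the diamond and completes the proof of Theorem~\ref{thm:main}.

\section{Extreme degrees and false twins}\label{sec:red}

Graphs are finite and simple unless called multigraphs, and a copy of a graph is always an induced one. We write $+$ for disjoint union and $\vee$ for join. Two vertices are \emph{false twins} if they have the same open neighborhood, and \emph{true twins} if they have the same closed neighborhood. A \emph{pendant at $x$} is a vertex added with the single neighbor $x$. An \emph{ear on $xy$} is a vertex added with the two neighbors $x$ and $y$, which need not be adjacent. The two nonadjacent vertices of a diamond are its \emph{tips}, and the other two form its \emph{spine}.

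The \emph{paw} and the \emph{bull} are a triangle with a pendant at one and at two of its vertices, respectively. The \emph{kite} is a diamond with a pendant at a tip. The \emph{prison} is $K_4$ with an ear, and the \emph{house} is $\overline{P_5}$. We need five more graphs:
\begin{itemize}
\item $H_1$ is $K_4$ with a pendant at each of two vertices;
\item $H_2$ is a diamond with a pendant at each tip;
\item $H_3$ is $H_2$ with its two pendants made adjacent;
\item $H_4$ is $C_5$ with an ear on an edge;
\item $H_5$ is a diamond with one ear on its two tips and one ear on a tip and a spine vertex.
\end{itemize}

We say that $H$ is \emph{hard} if $H$-free edge deletion has no polynomial-time constant-ratio approximation algorithm. Sections~\ref{sec:red} and~\ref{sec:lower} use the assumptions of Theorem~\ref{thm:main}. In each reduction, the integer $\rho$ denotes the ratio of a supposed algorithm. We start from the following result.

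\begin{theorem}[\cite{BCKP}]\label{thm:bckp}
Assume $\PP\neq\NP$. If $F$ is a $3$-connected graph with at least two non-edges, a cycle on at least four vertices, or a path on at least five vertices, then $F$ and $\overline F$ are hard. So is $K_t-e$ for every $t\ge5$.
\end{theorem}

For $K_t-e$, the result of~\cite{BCKP} is an approximation-preserving equivalence with Min Horn Deletion~\cite{KSTW}. That problem expresses set cover, and so has no constant ratio.

Consider the subgraph of $H$ induced by its vertices of minimum degree. Let $B(H)$ be the union of the vertex sets of its largest components, and let $A(H)=B(\overline H)$. The vertices of $A(H)$ have maximum degree in $H$.

\begin{lemma}\label{lem:peel}
If $H-B(H)$ or $H-A(H)$ is hard, then $H$ is hard.
\end{lemma}
\begin{proof}
Let $B=B(H)$ and $H'=H-B$. We reduce $H'$-free deletion to $H$-free deletion, and $H'$-free completion to $H$-free completion. The second reduction, applied to $\overline H$, gives the assertion on $A(H)$. Let $\delta$ be the minimum degree of $H$ and $s$ the order of the components of $H[B]$.

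Given $G$ on $n$ vertices, for every injection $f\colon V(H')\to V(G)$ we add $n^2$ copies of $H[B]$, each attached to the image of $f$ as $B$ is attached to $H'$. Call the result $G'$.

Apply a solution of $G$ to $G'$, and suppose that a copy of $H$ remains. Every new vertex has degree $\delta$, so if the copy contains one, it contains all its neighbors. The copy then contains the whole component of $s$ new vertices, and these must play vertices of $B$. Thus $H'$ is realized inside $V(G)$, a contradiction. Hence $\opt(G')\le\opt(G)$.

Conversely, a solution of $G'$ of size less than $n^2$ leaves, for each $f$, one copy of $H[B]$ and its adjacencies to $V(G)$ unchanged. Its restriction to $G$ is therefore a solution. Given a larger solution, we delete all edges of $G$, or add all non-edges.
\end{proof}

In the \emph{weighted} problem, each vertex $v$ has a positive integer weight $w(v)$, given in unary, and changing a pair $uv$ costs $w(u)w(v)$. Let $H^\circ$ be obtained from $H$ by keeping one vertex of each class of false twins. It has no false twins.

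\begin{lemma}\label{lem:twins}
Let $H$ have an edge. If weighted $H^\circ$-free edge deletion has no constant-ratio approximation algorithm, then $H$ is hard. In particular, $H$ is hard if $H^\circ$ is.
\end{lemma}
\begin{proof}
Let $r=|V(H^\circ)|$ and $h=|V(H)|$. By a theorem of Erd\H{o}s~\cite{Erdos}, there is $\eta>0$ with the following property for all large $m$. Every $r$-partite $r$-uniform hypergraph with parts of size $m$ and at least $m^{r-\eta}$ edges contains a complete $r$-partite subhypergraph with parts of size $h$.

Let $G$ have $n$ vertices and total weight $W$. We may assume $\opt(G)\ge1$. Choose a large $m$, polynomial in $W$, with $W^2n^rm^{-\eta}\le1$. Form $G'$ by replacing each vertex $v$ with an independent set $I_v$ of $mw(v)$ false twins. Such a replacement preserves $H^\circ$-freeness, because $H^\circ$ has no false twins. Hence $\opt(G')\le m^2\opt(G)$.

Let $E_-$ be a solution of $G'$. Pick one uniformly random vertex from each $I_v$. In $G'-E_-$ these vertices induce a graph that we regard as a spanning subgraph $G^*$ of $G$. Its expected cost is $|E_-|/m^2$. A fixed injection $V(H^\circ)\to V(G)$ gives a copy of $H^\circ$ in $G^*$ with probability less than $m^{-\eta}$. Otherwise, by averaging, the theorem of Erd\H{o}s applies to some $m$-subsets of the $r$ sets involved. It yields $r$ independent sets of size $h$ in $G'-E_-$ that are joined exactly as in $H^\circ$, and they contain $H$.

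Thus the cost of $G^*$, plus $W^2$ times the number of these copies, has expectation at most $|E_-|/m^2+1$. Each term depends on at most $r$ choices, so the method of conditional expectations finds an outcome within this bound in polynomial time. If it contains a copy of $H^\circ$, we delete all edges of $G$ instead, at cost at most $W^2$. The resulting solution costs at most $\rho\,\opt(G)+1\le(\rho+1)\opt(G)$.
\end{proof}

\section{The lower bound}\label{sec:lower}

\subsection{Base graphs with false twins}

Attaching cliques to supply independent neighbors, as we do in the next two lemmas, follows~\cite{MS}.

\begin{lemma}\label{lem:k2t}
For $t\ge2$, the graphs $K_{2,t}$ and $K_t+K_2$ are hard.
\end{lemma}
\begin{proof}
The two graphs are complements, and $t=2$ is covered by Theorem~\ref{thm:bckp}. For $t\ge3$ we reduce $C_4$-free deletion and completion to the same problems for $K_{2,t}$. For each pair $u,v$ of vertices of an $n$-vertex graph $G$, add $t-2$ cliques of size $2n^2$, complete to $u$ and $v$.

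No new vertex has three independent neighbors. Hence in a copy of $K_{2,t}$ both vertices of degree $t$ are old, and at most $t-2$ of the others are new. So a solution of $G$ is a solution of the new graph. Conversely, fewer than $n^2$ changes leave an untouched vertex in each new clique, and these extend any $C_4$ on old vertices to a $K_{2,t}$. Larger solutions are replaced as in Lemma~\ref{lem:peel}.
\end{proof}

\begin{lemma}\label{lem:star}
For $t\ge3$, the graphs $K_{1,t}$ and $K_2\vee tK_1$ are hard.
\end{lemma}
\begin{proof}
It is \NP-hard to decide whether a triangle-free graph $\Gamma$ is $3$-colorable~\cite{MP}. Let $\Gamma$ have $n$ vertices, put $m=300\rho n$, and add isolated vertices $x_1,x_2,x_3$ to it. The graph $G$ has a clique $W_v$ for each vertex $v$, of size $m^2$ for the $x_i$ and of size $m$ otherwise. We join $W_u$ and $W_v$ completely if $uv\notin E(\Gamma)$. Add three independent vertices $z_1,z_2,z_3$, and make $z_i$ complete to every $W_v$ except $W_{x_i}$. Finally, attach to each $W_v$ another $t-3$ cliques of size $m$, complete to $W_v$ and with no other neighbors.

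Given a $3$-coloring, delete the edges between $z_i$ and $W_v$ whenever $v$ has color $i$. This takes $nm$ deletions. Outside the attached cliques, the only independent triple is now $\{z_1,z_2,z_3\}$, and it has no common neighbor. Hence no vertex has $t$ independent neighbors, and the graph contains neither $K_{1,t}$ nor $K_2\vee tK_1$.

Conversely, suppose that at most $\rho nm$ deletions leave no $K_2\vee tK_1$; this holds in particular if they leave no $K_{1,t}$. Choose $U_v\subseteq W_v$ of size at least $m/8$ whose vertices have the same remaining neighbors among the $z_i$. For $v=x_j$, choose vertices that lost no such neighbor. Pick two random vertices from each $U_v$ and one from each attached clique. The expected number of deleted edges among them is at most $\rho nm(16/m)^2<1$, so we may fix a choice with none.

No $U_v$ is adjacent to all of $z_1,z_2,z_3$, as its two picks would have $t$ independent common neighbors. Give $v$ a color $i$ such that $U_v$ is nonadjacent to $z_i$. Suppose that an edge $uv$ has both ends colored $i$, and let $j\ne i$. The two picks of $U_{x_j}$ have $t$ independent common neighbors: $z_i$, one pick from each of $U_u$ and $U_v$, and the picks of the cliques attached to $W_{x_j}$. So the coloring is proper.
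\end{proof}

\begin{lemma}\label{lem:coprison}
The graph $P_3+2K_1$ is hard.
\end{lemma}
\begin{proof}
Its complement is the prison, so we consider prison-free completion. We use \cite[Theorem~1]{BEW}: if a maximal vertex set $K$ induces a complete multipartite graph with at least four parts in a prison-free graph, then every vertex with neighbors in two parts belongs to $K$.

Given a $3$-CNF formula, start from a clique $\{k_1,k_2,k_3,k_4,k^+,k^-\}$. For each clause, add an ear $v$ on $k_3k_4$, then an ear $v'$ on $vk_2$, and then ears $w_1,w_2,w_3$ on $vk_1$, $v'k_3$, $v'k_4$, respectively. The $w_i$ stand for the three literals. Let $n$ be the number of vertices so far. To \emph{lock} a pair is to add $\rho n^2+1$ ears on it. We lock $wk^+$ for every positive literal vertex $w$, $wk^-$ for every negative one, and $ww'$ for every two complementary ones.

Suppose that the formula is satisfiable. We build a set $K$ with six parts, one for each vertex of the initial clique. In each clause choose a true literal $w_i$, and put it with $k^+$ or $k^-$ according to its sign. If $i=1$, put $v$ with $k_2$. Otherwise put $v$ with $k_1$, and put $v'$ with $k_4$ if $i=2$ and with $k_3$ if $i=3$. The parts are independent, and at most $n^2$ additions make $K$ complete multipartite. Each vertex outside $K$ was added on a pair that is still nonadjacent, and its later neighbors are outside $K$. So it cannot be the last-added vertex outside $K$ of a triangle. Hence all triangles, and so all prisons, lie in $K$. But a complete multipartite graph has no prison.

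Conversely, take a solution of size at most $\rho n^2$, and extend the initial clique to a maximal complete multipartite set $K$. In each clause, $v$ belongs to $K$, so it is adjacent to $k_1$ or $k_2$. In the first case $w_1\in K$. In the second case $v'\in K$, so $v'$ is adjacent to $k_3$ or $k_4$, and $w_2$ or $w_3$ is in $K$. No locked pair is an edge inside $K$, since each of its ears would be in $K$ and need a new edge to the initial clique. Thus the positive literal vertices in $K$ share the part of $k^+$, and the negative ones that of $k^-$. Two complementary ones would be adjacent and locked. So the literals in $K$ are consistent and satisfy the formula.
\end{proof}

\subsection{Base graphs without false twins}

By Lemma~\ref{lem:twins}, we may use weights throughout this subsection. A graph is \emph{triangle-connected} if each vertex is in a triangle, and any two triangles are linked by a sequence of triangles in which consecutive ones share an edge.

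\begin{lemma}\label{lem:hub}
Let $H$ have no false twins. Then $H$ is hard if
\begin{enumerate}[(i)]
\item $H$ or $\overline H$ is triangle-connected, has at least six vertices, and has a vertex of degree two; or
\item $H=H_4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F\in\{H,\overline H\}$ be the graph described. We choose a vertex $b^+$ of $F$ with at least three non-neighbors, and a vertex $b^-$ of degree two. In (i) both are the given vertex. In (ii), $b^+$ is the ear and $b^-$ is the vertex of the cycle opposite to the edge carrying it.

Take a $3$-CNF formula with three distinct variables in each clause. We build a graph $J$ with a special vertex $z$. For each clause take a \emph{clause copy} of $F$, identify its $b^+$ with $z$, and label three non-neighbors of $b^+$ with the literals. For every two complementary literal vertices $x,y$, take a \emph{conflict copy} of $F$. Identify its $b^-$ with $z$ and the neighbors of $b^-$ with $x,y$, and omit the edges $zx,zy$. Its other vertices are \emph{private}.

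Let $L$ be the set of literal vertices. For $S\subseteq L$, let $J_S$ be $J$ plus the edges from $z$ to $S$. We claim that $J_S$ is $F$-free if and only if $S$ meets every clause and has no complementary pair. Necessity is clear. For such an $S$, every clause copy has more edges than $F$ and every conflict copy has fewer. So it suffices to show that an induced $F$ would lie within one of these copies.

Consider (i). A triangle with a private vertex lies in its conflict copy. The only edges between different clause copies, apart from those at $z$, join complementary literals. Two such literals have no common neighbor in a clause copy, including $z$. Hence every triangle lies in one copy. Two copies can share only an edge at $z$, and then one of them is a conflict copy. There $z$ has at most one neighbor and is in no triangle. Thus triangles sharing an edge lie in the same copy, and so does every triangle-connected subgraph.

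Consider (ii). A conflict copy joins $x$ and $y$ by a path of length three with an ear on its middle edge. The vertices $x$ and $y$ are nonadjacent and have no common neighbor. So a private vertex is in no $5$-cycle, and its only triangle is private. Hence an induced $H_4$ has no private vertex. Being $2$-connected, it lies in one clause copy. The claim follows.

The instance is $J_L$ if $F=H$, and $\overline{J_\emptyset}$ otherwise. Put $m=\rho|L|+1$. Give weight $1$ to $z$, weight $m$ to the vertices of $L$, and weight $m^2$ to the rest. A satisfying assignment gives a solution of cost at most $|L|m$. A solution of cost at most $\rho|L|m<m^2$ deletes only edges between $z$ and $L$, so it gives a satisfying assignment.
\end{proof}

The remaining base graphs come from cut problems. The \emph{small-set expansion hypothesis}~\cite{RS} says that for each $\eta>0$ there is $\sigma>0$ for which the following is \NP-hard: given a regular $n$-vertex graph, distinguish the case where some set of $\sigma n$ vertices has edge expansion at most $\eta$ from the case where all such sets have expansion at least $1-\eta$. It implies the unique games conjecture~\cite{RS}. That in turn rules out a constant ratio for Min UnCut, the problem of deleting the fewest edges to make a graph bipartite~\cite{KKMO}. (An unconditional \NP-hardness proof has been announced~\cite{OpenAI}; we do not rely on it.)

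\begin{lemma}\label{lem:uncut}
The graphs $H_1$, $H_2$, $H_3$, and $K_t+K_1$ for $t\ge3$ are hard.
\end{lemma}
\begin{proof}
Let $\Gamma$ be an instance of Min UnCut with $n$ vertices, $e$ edges, and optimum $k\ge1$. Add a vertex $z$ adjacent to all of $\Gamma$. Then add a \emph{frame}, consisting of a set $P$ complete to $\Gamma$ and a set $R$ with no neighbor in $\Gamma$, as follows.
\begin{center}
\begin{tabular}{llll}
\toprule
$H$ & $P$ & $R$ & edges within $P\cup R\cup\{z\}$\\
\midrule
$K_t+K_1$ & $U\cup U'$, $|U|=t-2$, $|U'|=t-3$ & $b$ & cliques on $U\cup\{b\}$ and $U'\cup\{z\}$\\
$H_1$ & $a,a',y$ & $b,c,c'$ & $aa',za,a'b,zy,zc,yc'$\\
$H_2$ & $p,r$ & $b,b',c$ & $zp,rb,rb',zc$\\
$H_3$ & $p,r$ & $b,b',c$ & $zp,rb,rb',zc,zb,b'c$\\
\bottomrule
\end{tabular}
\end{center}
Give weight $1$ to $z$, weight $n$ to the vertices of $\Gamma$, and weight $2\rho en^2+1$ to those of the frame.

A solution of cost at most $2\rho kn^2$ deletes no edge at the frame, and at most $2\rho k$ edges of $\Gamma$. Let $uv$ be a surviving edge of $\Gamma$. If $z$ is adjacent to neither end, then $u,v,z$ induce $H$ together with $U$, with $\{a,a',b\}$, or with $\{p,r,b\}$, according to the row. If $z$ is adjacent to both ends, they do so with $U'\cup\{b\}$, with $\{y,c,c'\}$, or with $\{r,b',c\}$. So $z$ is adjacent to exactly one end, and the surviving part of $\Gamma$ is bipartite.

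It remains to give a solution of cost at most $2kn^2$. Take an optimal bipartition $(S,T)$, and delete the edges within $S$, within $T$, and from $z$ to $T$. This costs at most $(k+1)n^2$. Now $V(\Gamma)\cup\{z\}$ induces a bipartite graph $\Gamma'$ with sides $S$ and $T\cup\{z\}$. We check that the whole graph is $H$-free.

For $K_t+K_1$, every $t$-clique consists of $U$ and an edge of $\Gamma$, and every other vertex has a neighbor in it. For $H_1$, every $4$-clique consists of $a,a'$ and an edge of $\Gamma$, and $b$ is the only vertex with exactly one neighbor in it.

Both $H_2$ and $H_3$ contain a diamond in which each tip has an outside neighbor adjacent to no other vertex of the diamond. We show that there is no such diamond. Every triangle consists of $p$ or $r$ and an edge of $\Gamma'$. If the tips are $p$ and $r$, then every neighbor of $p$ is adjacent to $r$ or to the spine. Otherwise one of $p,r$ is on the spine, and the other three vertices form a path in $\Gamma'$. Let $x$ be a tip in $\Gamma$. Its neighbors in $\Gamma$ are adjacent to the spine. The vertices $p$ and $r$ are adjacent to a second vertex of the path. If $z$ is adjacent to $x$, then both tips are in $S$ and $z$ is adjacent to both.
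\end{proof}

For the last base graphs we need a consequence of the hypothesis due to Raghavendra, Steurer, and Tulsiani~\cite{RST}. They show that it is hard to distinguish graphs with a partition into $q$ equal sets of expansion $O(\varepsilon)$ from graphs whose balanced cuts all have expansion $\Omega(\sqrt\varepsilon)$, for any fixed $q$ and small $\varepsilon$. This form has been used for fill-in~\cite{WAPL} and for hierarchical clustering~\cite{CC}, and our use is similar. Taking $q\ge1/\varepsilon$ gives the following.

\begin{theorem}[\cite{RST}]\label{thm:rst}
Assume the small-set expansion hypothesis. For every $C\ge1$ there is $0<\varepsilon<1/C$ such that the following cases are \NP-hard to distinguish for a regular multigraph with $n$ vertices and $e$ edges:
\begin{enumerate}[(a)]
\item the vertices can be partitioned into sets of size at most $\varepsilon n$, with at most $\varepsilon e$ edges between different sets;
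\item more than $C\varepsilon e$ edges leave every set of between $n/4$ and $3n/4$ vertices.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:sse}
The paw, the prison, the bull, the kite, $H_5$, and $P_4$ are hard.
\end{lemma}
\begin{proof}
We consider weighted $F$-free completion for $F=\overline H$. For each graph other than $P_4$, we fix an induced path $uvw$ of $F$ with $N[v]=N[u]\cup\{w\}$, and put $R=V(F)\setminus\{u,v,w\}$.
\begin{itemize}
\item For the paw and the prison, $F$ is $P_3+K_1$ or $P_3+2K_1$, and $uvw$ is its $P_3$.
\item For the bull and $H_5$, the graph $F$ is a triangle $uvc$ with a pendant $w$ at $v$ and a path of length one or two hanging from $c$.
\item For the kite, $F$ is the path $uvw$ with two pendants at $w$.
\end{itemize}
For $P_4$ we put $R=\emptyset$. In all cases $|R|\le3$, and $F$ has neither a universal vertex nor true twins.

Apply Theorem~\ref{thm:rst} with $C=640\rho$. Let $\Gamma=(V,E)$ be an instance with $n\ge10$, and let $W=ne$. The graph $G$ has vertex set $V\cup E\cup R$, with weights $e$, $n$, and $W$ on the three sets. Each member of $E$ is adjacent to its ends and to the members of $E$ sharing an end with it. The set $R$ induces $F[R]$. Members of $E$ are attached to $R$ as $v$ is, and members of $V$ as $w$ is. The set $V$ is a clique for the kite and independent otherwise.

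In case (a), make every crossing member of $E$ universal, at cost at most $5\varepsilon W^2$. Turn each part, together with its inner members of $E$, into a clique. Each such clique has weight at most $3\varepsilon W$, so this costs at most $3\varepsilon W^2$ in total. A copy of $F$ uses no universal vertex. From each new clique it uses at most one member of $V$ and one of $E$, since two of the same kind are true twins. So it is contained in a graph formed by $R$ and disjoint copies $v_iw_i$ of the edge $vw$. For the paw and the prison, this graph has no $P_3$. For the bull and $H_5$, it is a tree. For the kite, the $w_i$ form a clique, and every claw has a center $w_i$ and leaves $R\cup\{v_i\}$. Every other neighbor of a leaf is adjacent to $w_i$, so the claw does not extend to $F$. Hence $\opt(G)\le8\varepsilon W^2$.

Conversely, take a solution of cost at most $\gamma W^2$, where $\gamma=8\rho\varepsilon<1$. It adds no edge within $R$. Call a member of $V\cup E$ \emph{bad} if its new neighbors have total weight at least $W/20$, and \emph{good} otherwise. Good members gain no neighbor in $R$. Bad members have total weight at most $40\gamma W$. Remove from $\Gamma$ the bad edges and the edges with a bad end. By regularity, these number at most $80\gamma e=C\varepsilon e$. Let $K$ be a remaining component with at least one edge.

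Suppose that $F\ne P_4$. Two edges of $K$ sharing an end have the same good neighbors in $V$, since otherwise they would induce $F$ with such a vertex and $R$. So any one edge of $K$ is adjacent to all vertices of $K$, and $|V(K)|\le2+n/20$. If $F=P_4$, then $V(K)\cup E(K)$ induces a connected $P_4$-free graph, which is a join. It is covered by the neighborhoods of two good members, so $|V(K)|\le4+n/10$. In either case all components have at most $n/2$ vertices. Some union of them has between $n/4$ and $3n/4$ vertices, so (b) fails.
\end{proof}

\subsection{The induction}

We use three standard facts on graphs with at least four vertices. First, suppose that a subgraph $K$ is a triangle or is $3$-connected. If every other vertex has a \emph{fan} to $K$, meaning three paths to distinct vertices of $K$ that share only their start, then the graph is $3$-connected. Second, the join of two graphs with at least three vertices each is $3$-connected. Third, if $\overline H$ is not $3$-connected, then all but two vertices of $H$ can be split into two nonempty sets that are complete to each other.

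\begin{lemma}\label{lem:induction}
Every graph that is not easy is hard.
\end{lemma}
\begin{proof}
Let $H$ be a smallest graph that is neither easy nor hard. It has $h\ge4$ vertices. By Theorem~\ref{thm:bckp}, neither $H$ nor $\overline H$ is $3$-connected, and $H$ is none of $C_4$, $2K_2$, $C_5$, $P_5$, and the house. Put $A=A(H)$, $B=B(H)$, $X=H-B$, and $Y=H-A$. By Lemma~\ref{lem:peel}, both $X$ and $Y$ are easy. We identify induced subgraphs with their vertex sets. Each case below ends with a contradiction to one of these facts, or with a graph already shown to be hard.

\medskip\noindent\emph{False twins.} If $H$ has false twins, then $H^\circ$ is easy by Lemma~\ref{lem:twins}, so it is complete or $K_2+K_1$. In the first case $H$ is complete multipartite. As it is not $3$-connected, at most two vertices lie outside its largest part, and Lemma~\ref{lem:k2t} or~\ref{lem:star} applies. In the second case $H=K_{s,t}+rK_1$ and $X=K_{s,t}$, so $H=P_3+rK_1$ with $r\ge2$. For $r=2$ we use Lemma~\ref{lem:coprison}, and for $r\ge3$ the complement is $3$-connected. So $H$ has no false twins.

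\medskip\noindent\emph{Regular graphs} (see also~\cite{MS}). If $H$ is regular, then $H$ or $\overline H$ is $d$-regular with $h\le2d+1$. In that graph, two vertices separate the others into two nonempty sets, each of size at least $d-1$. One set has size $d-1$ and sends $2d-2$ edges to the two vertices. The other has size $d-1$ or $d$ and sends at least $d$. Hence $3d-2\le2d$, and the graph is $C_4$ or $C_5$.

\medskip
So the minimum degree $\delta$ of $H$ is smaller than its maximum degree $\Delta$, and we have $A\subseteq X$ and $B\subseteq Y$. The graph $B$ is easy and its components have equal order. It is therefore independent, a clique on at least two vertices, a $P_3$, or a diamond. Let $e(x)$ be the number of neighbors of $x\in X$ in $B$. The definitions of $A$ and $B$ give the following.
\begin{itemize}
\item If $e(x)>0$, or if $B$ is independent, then $x$ has degree more than $\delta$.
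\item If $X$ is complete, then $A$ consists of the vertices maximizing $e(x)$.
\item If $X$ is a diamond and both tips have degree $\Delta$, then $A$ consists of the two tips.
\end{itemize}
When $X$ is a diamond, we call its tips $p,r$ and its spine vertices $q,q'$.

\medskip\noindent\emph{Case 1: $B$ is a clique on $s\ge2$ vertices.} Each of its vertices has $\beta=\delta-s+1$ neighbors in $X$.

Suppose that $X$ is complete. If $\beta=0$, then $H=K_s+K_t$ with $t>s$. Then Lemma~\ref{lem:k2t} applies or $\overline H$ is $3$-connected. Otherwise let $N\supseteq A$ be the set of neighbors of $B$ in $X$. If $|N|\ge3$, every vertex of $B$ has a fan to $X$. So $|N|\le2$. If $X=N$, then $|X|=2$ and $\beta=1$, because $H$ is not complete. The vertices of $X$ then have degree at most $s=\delta$, which is impossible. So $Y$ contains two cliques $B$ and $X\setminus N$ with no edge between them, which forces $s=2$ and $|X\setminus N|=1$. The vertex of $X\setminus N$ has degree $|N|\ge\delta=\beta+1$, and $H$ is the house.

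Suppose that $X$ is not complete. An isolated vertex of $X$ would have a neighbor in $B$, and hence more than $\delta\ge s$ of them. So $X$ is a $P_3$ or a diamond. Its nonadjacent vertices $p,r$ have different neighborhoods in $B$, so $\beta\ge1$ and $\delta\ge2$. If $X=P_3$, then both have neighbors in $B$ and degree more than $s$. They are then complete to $B$ and are false twins. So $X$ is a diamond. If $\delta\ge3$, we similarly get $e(p),e(r)\ge s+\beta-2$. As one of these is less than $s$, we have $\beta=1$ and $2(s-1)\le s$, contradicting $\delta\ge3$. Thus $s=2$ and $\beta=1$, and one vertex of $B$ is adjacent to a tip, say $p$. If the other is adjacent to $r$, then $H=H_3$. If it is adjacent to $p$, then $Y=K_3+K_2$. If it is adjacent to the spine, then $Y=P_5$.

\medskip\noindent\emph{Case 2: $B$ is a $P_3$ or a diamond.} There are $3\delta-4$ or $4\delta-10$ edges, respectively, between $B$ and $X$. Since $Y$ is easy, $X\setminus A$ has at most one vertex $m$. If $m$ exists, then $B=P_3$ and $e(m)\in\{0,3\}$.

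Suppose that $X$ is complete. All vertices of $A$ have the same number $a\ge1$ of neighbors in $B$, and $e(m)=0$ if $m$ exists. So $a|A|$ is the number of edges above. If $\delta>|B|$, the two nonadjacent vertices of $B$ have at least three neighbors in $X$ each. Every other vertex of $B$ is adjacent to both and to $X$, so $H$ is $3$-connected. Four possibilities remain.
\begin{itemize}
\item If $B=P_3$ and $\delta=2$, then $a|A|=2$. As $H$ is not regular, $m$ exists. Its degree is $|A|$, so $|A|=2$ and $H=H_4$.
\item If $B=P_3$ and $\delta=3$, then $a|A|=5$, so $a=1$.
\item If $B$ is a diamond and $\delta=3$, then $a|A|=2$ and $\Delta=|A|-1+a=2$, which is impossible.
\item If $B$ is a diamond and $\delta=4$, then $a|A|=6$ and $|A|-1+a\ge5$, so $a=1$.
\end{itemize}
In the second and fourth possibilities, the vertices of $B$ have disjoint nonempty neighborhoods in $X$, and $\delta\ge3$. So each has a fan to $X$.

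Suppose that $X$ is neither complete nor a diamond. It has two vertices with at most one neighbor in $X$, and each has at least $\delta$ neighbors in $B$. Hence $\delta\le|B|$ and there are at least $2\delta$ edges between $B$ and $X$. Neither count allows this.

Finally, let $X$ be a diamond. Since $|A|\ge3$, we may assume that $A=\{p,q,q'\}$ and $m=r$. If $e(r)=3$, then $e(p)=3$ and the tips are false twins. If $e(r)=0$, then $\delta=2$, and the edge count gives $2=e(p)+2e(q)=3e(q)+1$, which is impossible.

\medskip\noindent\emph{Case 3: $B$ is independent and $X$ is complete.} If $\delta=0$, then $H=K_t+K_1$ with $t\ge3$. If $\delta\ge3$, then $H$ is $3$-connected. If $\delta=2$, then $H$ is triangle-connected, so $h\le5$ by Lemma~\ref{lem:hub}. Then $H$ is the prison, or a triangle with two ears, for which $Y=P_4$.

If $\delta=1$, then $B$ consists of $s$ pendants at distinct vertices, and $Y=K_{|X|-s}+sK_1$. So $|X|\le s+2$. For $s=1$ we get the paw, and for $s=2$ we get $P_4$, the bull, or $H_1$. In $\overline H$, the set $B$ is a clique, and $X$ is an independent set whose vertices have $s-1$ or $s$ neighbors in $B$. For $s=3$, Lemma~\ref{lem:hub} applies to $\overline H$. For $s\ge4$, it is $3$-connected.

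\medskip\noindent\emph{Case 4: $B$ is independent and $X$ is not complete.} The neighborhoods of the vertices of $B$ are distinct $\delta$-subsets of $X$. An isolated vertex of $X$ lies in at least $\delta+1$ of them, which forces $\delta\ge2$ and $|X|\ge\delta+2$.

Suppose that $X$ has at most one edge, so that it has an isolated vertex. Then $\delta|B|\ge(\delta+1)|X|-2>\delta|X|$, so $|B|\ge5$. Take nonempty sets $S,T$, complete to each other, that cover all but two vertices. At least three vertices of $B$ are covered, all by the same set, say $T$. Then $S\subseteq X$ and $|S|\le\delta-1\le|X|-3$, so $T$ meets $X$. As $X$ has at most one edge, $|S|=|T\cap X|=1$. Hence $|X|=4$, $\delta=2$, and $B\subseteq T$. But only three pairs of $X$ contain the vertex of $S$.

Suppose that $X=P_3+K_1$. Then $\delta=2$ and the isolated vertex of $X$ has degree three. An end of the path needs a further neighbor in $B$, so $|B|\ge4$ and $Y$ has at most one edge. The isolated vertex is thus in $A$, and $\Delta=3$. Since $h\ge8$, the sets $S,T$ above must span a $K_{3,3}$. But only four vertices have degree three.

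Suppose that $X=P_3$. Its ends are not false twins and each has at least $\delta$ neighbors in $B$, so $\delta\in\{1,2\}$. If $\delta=1$, then $H=P_5$, or the middle vertex also has a pendant and $Y$ contains $2K_2$. If $\delta=2$, all three pairs have ears, and $Y=P_5$.

So $X$ is a diamond. We may assume that some vertex of $B$ is adjacent to $p$ but not to $r$, whence $1\le\delta\le3$.

If $\delta=3$, then $e(p)\ge2$, so some vertex of $B$ is adjacent to both tips. It forms a wheel with $X$, and $H$ is $3$-connected.

Let $\delta=1$. If neither spine vertex has a pendant, then $H$ is the kite or $H_2$. If exactly one has, then $Y$ contains $P_4$. If both have, then $A=\{q,q'\}$, and $r$ has no pendant because $Y$ is easy. Now $\overline H$ is $K_5-e$ with ears on two edges, and Lemma~\ref{lem:hub} applies.

Let $\delta=2$. Both tips have neighbors in $B$, so $|B|\ge2$. If there is no ear on $pr$, then $H$ is triangle-connected and Lemma~\ref{lem:hub} applies. So we may assume that there are ears on $pr$ and on $pq$. If these are all, then $H=H_5$. Hence $|B|\ge3$, and $Y$ has at most one edge or is $P_3+K_1$. This excludes $A=\{p,r\}$. So some tip $x$ has degree less than $\Delta$; let $x'$ be the other tip. Both possibilities for $Y$ give $Y=B\cup\{x\}$. Thus $A=\{x',q,q'\}$ and
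\[
e(x')=e(q)+1=e(q')+1,\qquad 2|B|=e(x)+3e(q)+1.
\]
If $Y=P_3+K_1$, then $|B|=3$ and $e(x)=2$, so $e(x')=2$ and $x$ has degree $\Delta$. Hence $e(x)=1$, and $e(x')\le3$ gives $e(q)=2$. The ears are on $xx'$, $x'q$, $x'q'$, and $qq'$. Now $\overline H$ is $K_5-e$ with ears on three edges, and Lemma~\ref{lem:hub} applies once more.
\end{proof}

\section{A constant ratio for the diamond}\label{sec:alg}

The \emph{book} of an edge $xy$ is the set $N[x]\cap N[y]$. In a diamond-free graph, it is the unique maximal clique containing the edge.

\begin{proposition}\label{pro:book}
If a set $S$ of $s\ge2$ vertices has at most $s^2/100$ nonadjacent pairs, then the book of some edge in $S$ contains at least $0.93s$ vertices of $S$.
\end{proposition}
\begin{proof}
Some vertex has at most $s/50$ non-neighbors in $S$, and hence at least $2s/5$ neighbors. One of these has at most $(s^2/50)/(2s/5)=s/20$ non-neighbors in $S$.
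\end{proof}

The first phase of the algorithm maintains a graph $G'$, initially the input $G$, and a \emph{load} on each edge, initially zero. While $G'$ has an edge, it takes an edge $uv$ whose book $C$ in $G'$ is largest. It puts $c=|C|$ and applies one of two rules. Each rule removes $uv$, so the phase takes polynomial time.

\begin{redrule}\label{r:sparse}
If more than $c^2/300$ pairs of $C$ are nonadjacent in $G'$, add $1$ to the load of $uv$, and add $1/c$ to the loads of $ux$ and $vx$ for every $x\in C\setminus\{u,v\}$. Remove from $G'$ all edges of load at least $1$.
\end{redrule}

\begin{redrule}\label{r:dense}
Otherwise, create the \emph{group} $Z=\{x: |N_{G'}[x]\cap C|>2c/3\}$. Assign the edges of $G'[Z]$ to $Z$ and remove them from $G'$.
\end{redrule}

For the analysis, fix a diamond-free graph $D$ obtained from $G$ by an optimal solution, of size $k$, to the deletion or the editing problem. A \emph{block} is a maximal clique of $D$ with at least two vertices. Two blocks share at most one vertex, and a vertex outside a block has at most one $D$-neighbor in it. An edge of $G$ is \emph{wrong} if it is not in $D$. There are at most $k$ wrong edges.

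\begin{lemma}\label{lem:group}
Let Rule~\ref{r:dense} create $Z$ from $C$ and assign $w$ wrong edges to it. Then $|Z|\le5c$, and at least $c^2/5$ edges are assigned to $Z$. If $w<c^2/300$, there is a block $Q$ with $|C\setminus Q|\le c/10$ that contains all but at most $20w$ pairs of $Z$.
\end{lemma}
\begin{proof}
For $x\in Z$, the set $N_{G'}[x]\cap C$ has at least two vertices and spans more than $c^2/9-c^2/300>c^2/10$ edges. The vertex $x$ is in the book of each of them. There are at most $c^2/2$ edges in $C$, and every book has at most $c$ vertices. So $|Z|\le5c$.

Let $S=C\cap Z$, which contains $u$ and $v$. Each vertex of $C\setminus S$ has at least $c/3$ non-neighbors in $C$, so $|S|\ge0.98c$. Thus $S$ spans at least $|S|^2/4-c^2/300\ge c^2/5$ edges of $G'$.

If $w<c^2/300$, then fewer than $c^2/150\le|S|^2/100$ pairs of $S$ are nonadjacent in $D$. Proposition~\ref{pro:book} gives a block $Q$ with $|C\setminus(S\cap Q)|\le0.09c$. Every $x\in Z\setminus Q$ has more than $c/2$, and hence at least two, $G'$-neighbors in $S\cap Q$. At most one of these edges is in $D$, so at least $c/4$ are wrong. Therefore $|Z\setminus Q|\le4w/c$, and at most $20w$ pairs of $Z$ meet $Z\setminus Q$.
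\end{proof}

When $w<c^2/300$, we fix such a block and call it the \emph{home} of $Z$. Otherwise $Z$ has no home, and $|Z|^2=O(w)$. Each wrong edge is assigned at most once. Hence, summed over all groups,
\begin{equation}\label{eq:home}
\text{the number of pairs of a group that do not lie in its home is } O(k).
\end{equation}

\begin{lemma}\label{lem:match}
Some groups can be matched one-to-one with their homes so that all but $O(k)$ edges of $G$ are \emph{correct}, meaning that they lie in a block and are assigned to the group matched with it.
\end{lemma}
\begin{proof}
A pair of a block $Q$ is \emph{missing} if it is not an edge of the current $G'$. The block is \emph{damaged} if at least $|Q|^2/2400$ of its pairs are missing. Every block is damaged at the end. If $Q$ is undamaged when a rule is applied, then $|Q|\le2c$, by Proposition~\ref{pro:book} and the choice of $uv$.

We first show that only $O(k)$ load is placed on edges that are not in an already damaged block. An application of Rule~\ref{r:sparse} places load less than $3$ in total, and no edge ever carries load $2$ or more. The edge $uv$ is wrong in at most $k$ applications. In any other, let $Q$ be the block containing $uv$. For each $x\in C\setminus Q$, one of $ux,vx$ is wrong. If $|C\setminus Q|\ge c/600$, then load at least $1/600$ goes to wrong edges, which can happen at most $1200k$ times. Otherwise more than $c^2/600$ pairs of $C\cap Q$ are missing. Then $Q$ is damaged, since if it were not, we would have $c^2/600\ge|Q|^2/2400$. The load placed outside $Q$ is at most twice the load placed on wrong edges, so it totals at most $4k$.

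We \emph{close} a block $Q$ at the first moment between applications at which it is damaged, or the next application creates a group with home $Q$. Let $\mu(Q)$ be the number of its missing pairs at that moment. Each such pair is a non-edge of $G$, or was assigned to a group whose home is not $Q$, or received load at least $1$ in applications that began with $Q$ undamaged. Summed over all blocks, there are at most $k$ pairs of the first kind. There are $O(k)$ of the second kind by~\eqref{eq:home}, and $O(k)$ of the third by the previous paragraph. Hence $\sum_Q\mu(Q)=O(k)$.

If $Q$ is damaged when it is closed, it has $O(\mu(Q))$ pairs, and we leave it unmatched. Otherwise we match it with the group $Z$ created next. Each vertex of $Q\setminus Z$ is then in at least $c/3-c/10\ge|Q|/10$ missing pairs. So at most $20\mu(Q)$ pairs of $Q$ meet $Q\setminus Z$. Every other pair of $Q$ is one of the $\mu(Q)$ missing pairs or is a correct edge. Adding the wrong edges proves the lemma.
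\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diamond}]
The second phase works on the bipartite graph of \emph{incidences} $(x,Z)$, where $Z$ is a group and $x\in Z$. The weight of $(x,Z)$ is the number of edges at $x$ assigned to $Z$. We seek a set of incidences that meets every cycle of length four or six. For the deletion problem, it must also contain $(x,Z)$ or $(y,Z)$ whenever $x,y\in Z$ are nonadjacent in $G$. This is a weighted hitting set problem with polynomially many sets, each of size at most six. We find a $6$-approximate solution by the local-ratio method~\cite{BE} and drop its incidences. The output graph $D'$ has vertex set $V(G)$ and is the union of the cliques on the remaining vertices of each group.

As no cycle of length four remains, each edge of $D'$ lies in exactly one of these cliques. As no cycle of length six remains, each triangle lies in one of them. So $D'$ is diamond-free. For the deletion problem it is a subgraph of $G$.

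To bound the weight, consider keeping $(x,Z)$ exactly when $Z$ is matched with a block containing $x$. The kept incidences form a subgraph of the incidence graph of vertices and blocks, which has no cycle of length four or six. For the deletion problem, every block is a clique of $G$. So this choice is feasible. Every edge counted by a dropped incidence is incorrect, so the dropped weight is $O(k)$ by Lemma~\ref{lem:match}. The algorithm therefore drops weight $O(k)$ as well.

An edge of $G$ absent from $D'$ was either removed by Rule~\ref{r:sparse}, and so is incorrect, or is counted by a dropped incidence. Thus $O(k)$ edges are deleted. An added edge is a non-edge of $G$ inside a group. By Lemma~\ref{lem:group}, the number of pairs of an unmatched group is at most a constant times the number of its assigned edges, all of which are incorrect. In matched groups, the pairs outside the home number $O(k)$ by~\eqref{eq:home}. The non-edges of $G$ inside their homes are added by the optimal solution, so they number at most $k$. Thus $O(k)$ edges are added.
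\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Lemma~\ref{lem:induction}. If $H$ has at most one edge, the problem is solvable in polynomial time~\cite{ASS}. If $H=K_t$ with $t\ge3$, deleting a maximal family of edge-disjoint copies gives ratio $\binom t2$. For $P_3$ we use the $2$-approximation of~\cite{VGW}, and for the diamond, Theorem~\ref{thm:diamond}.

For $P_3+K_1$ we pass to paw-free completion. The paw is connected, so each component of the input can be treated separately. A connected graph is paw-free exactly when it is triangle-free or complete multipartite~\cite{Olariu}. So triangle-free components need no change, and every other component must become complete multipartite. In the complement of that component this is $P_3$-free edge deletion, and we obtain ratio $2$.
\end{proof}

\end{document}
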